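\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\UU}{\mathbb U}
\newcommand{\LL}{\mathbb L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Log}{Log}

\title[The critical angle for holomorphic extension of curves]
{The critical angle for the holomorphic quasiconformal extension of $p$-Weil--Petersson curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $p>1$, Wei and Matsuzaki extended a curve $\gamma$ quasiconformally to the plane so that the complex dilatation is $p$-integrable and holomorphic in $u=\log\gamma'$, for $u$ in an unspecified neighborhood of the real $p$-Besov space. We prove that such an extension exists on a neighborhood of the whole tube $\osc\im u\le\alpha$ for every $\alpha<\pi/2$, and for no $\alpha>\pi/2$. The extension by the heat kernel fails on every tube of positive width, and we replace it with a nonlinear one. We also prove that the Teichm\"uller projection onto the $p$-Weil--Petersson Teichm\"uller space has no global holomorphic section.
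\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background on Weil--Petersson curves and holomorphic sections}
Let $1<p<\infty$, and let $\UU$ and $\LL$ be the upper and lower half-planes. We write $M(D)$ for the open unit ball of $L^\infty(D)$, and $M_0(\UU)$ for the set of $\mu\in M(\UU)$ that tend to $0$ essentially uniformly as $y\to0$. Put
$$
\|\mu\|_p^p=\iint_{\UU}|\mu|^p\,\frac{dxdy}{y^2},\qquad
\|u\|_{B_p}^p=\int_\R\int_\R\frac{|u(s)-u(t)|^p}{|s-t|^2}\,dsdt .
$$
The norm $\|\mu\|_\infty+\|\mu\|_p$ defines a Banach space $\mathcal L_p(\UU)$, and we set $\mathcal M_p(\UU)=M(\UU)\cap\mathcal L_p(\UU)$. The same notation is used on $\LL$. The {\it $p$-Weil--Petersson Teichm\"uller space} $T_p$ is the image of $\mathcal M_p(\UU)$ under the Teichm\"uller projection. For $p=2$, its theory was founded by Cui \cite{Cu}, Takhtajan and Teo \cite{TT}, and Shen \cite{Sh}.

The {\it $p$-Besov space} $B_p$ is the Banach space of complex-valued functions with $\|u\|_{B_p}<\infty$, taken modulo constants, and $B_p^\R$ is its real subspace. Each $u\in B_p$ determines, up to a constant factor, the curve
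$$
\gamma_u(x)=\int_0^x e^{u(t)}\,dt .
$$
It is a {\it $p$-Weil--Petersson curve} if it has a quasiconformal extension to $\C$ with complex dilatation in $\mathcal M_p(\UU)\times\mathcal M_p(\LL)$. By a {\it holomorphic section} over an open set $U\subset B_p$ we mean a holomorphic map
$$
\Lambda:U\to\mathcal M_p(\UU)\times\mathcal M_p(\LL)
$$
such that each $\Lambda(u)$ is the complex dilatation of a quasiconformal homeomorphism of $\C$ extending $\gamma_u$.

Shen and Tang \cite{ST} showed that an extension of Semmes \cite{Se} depends holomorphically on $u$ in a small ball about the origin of $B_2$. Wei and Matsuzaki used the heat kernel extension of Fefferman, Kenig and Pipher \cite{FKP} to remove the restriction on the real part.

\begin{theorem}[\cite{WM1}]\label{old}
There is a holomorphic section over some neighborhood of $B_p^\R$ in $B_p$, with values in $M_0(\UU)\times M_0(\LL)$.
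\end{theorem}

A counterpart for VMO is given in \cite{WM3}. It is also known that $\gamma\mapsto\log\gamma'$ maps the space of normalized $p$-Weil--Petersson curves biholomorphically onto a domain in $B_p$ (see \cite{WM2}, and \cite{Ma} for a version including $p=1$), and that the Teichm\"uller projection has local holomorphic sections (see \cite{WM4}). The neighborhood in Theorem \ref{old} is obtained by continuity at each real point. To our knowledge, no width independent of that point has been established.

\subsection{Holomorphic sections over tubes}
For a real-valued function $\theta$, let $\osc\theta$ be the difference of its essential supremum and infimum. We consider the tubes
$$
\mathcal T_p(\alpha)=\{u\in B_p:\ \osc\im u\le\alpha\}\qquad(\alpha\ge0).
$$
For $\alpha<\pi$, the condition says that a rotation of $\gamma_u(\R)$ is a Lipschitz graph of slope at most $\tan(\alpha/2)$. It places no restriction on $\re u\in B_p^\R$. The width has to be measured by the oscillation rather than by the Besov norm, because every set $\{\|\im u\|_{B_p}<\eps\}$ contains curves with self-intersections (Proposition \ref{gauge}).

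Theorem \ref{old} concerns $\mathcal T_p(0)=B_p^\R$. Its extension operator cannot do better: it fails to be quasiconformal somewhere on $\mathcal T_p(\alpha)$ for every $\alpha>0$ (Proposition \ref{heat}). Our main result determines the critical width among all possible extensions.

\begin{theorem}[see Theorems \ref{exist} and \ref{sharp}]\label{main}
Let $1<p<\infty$.
\begin{enumerate}
\item If $\alpha<\pi/2$, there is a holomorphic section over a neighborhood of $\mathcal T_p(\alpha)$ in $B_p$, with values in $M_0(\UU)\times M_0(\LL)$.
\item If $\alpha>\pi/2$, there is no holomorphic section over any neighborhood of $\mathcal T_p(\alpha)$, even if the target is enlarged to $M(\C)$.
\end{enumerate}
\end{theorem}

The threshold is therefore slope one. For $\pi/2<\alpha<\pi$, each curve in the tube is a quasisymmetric parametrization of a Lipschitz graph and has a quasiconformal extension. What fails is the holomorphic choice.

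The construction starts from the two-point extension of Norton and Sullivan \cite{NS} (see also \cite{BGMO}),
\begin{equation}\label{NS}
E\gamma(x+iy)=\frac{1+i}2\,\gamma(x+y)+\frac{1-i}2\,\gamma(x-y).
\end{equation}
It tolerates the right angles, but it is not quasiconformal when $\re u$ is unbounded. We apply it to a smoothing of $\gamma$. The main task is to make this smoothing holomorphic in $u$ while enlarging the range of tangent directions only slightly, by an amount independent of $\re u$.

\subsection{Bi-Lipschitz curves and the Teichm\"uller projection}
We do not decide the borderline case $\alpha=\pi/2$ of Theorem \ref{main}. For bi-Lipschitz curves and open tubes, the answer is complete. Let $X_p$ be the Banach algebra $B_p\cap L^\infty(\R)$, with norm $\|u\|_\infty+\|u\|_{B_p}$, and let $\Omega_p(\alpha)$ be the open subset $\{\osc\im u<\alpha\}$ of $X_p/\C$. Holomorphic sections over $\Omega_p(\alpha)$ are defined as before.

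\begin{theorem}\label{bilip}
A holomorphic section over $\Omega_p(\alpha)$ exists if and only if $\alpha\le\pi/2$.
\end{theorem}

Theorem \ref{old} gives a global real-analytic section $T_p\to\mathcal M_p(\UU)$. Fan and Hu \cite{FH} proved that $T_2$ is holomorphically contractible, and it is pointed out in \cite{WM1} that this does not provide a global holomorphic section. The estimate behind Theorem \ref{main}(2) shows that there is none.

\begin{theorem}\label{global}
For $1<p<\infty$, the Teichm\"uller projection $\mathcal M_p(\UU)\to T_p$ has no global holomorphic section.
\end{theorem}

The corresponding theorem for classical Teichm\"uller spaces is due to Earle \cite{Ea}. From his work we take the idea of applying the Schwarz lemma to the derivative of a section.

\subsection{Plan of the paper}
Section 2 collects estimates for Besov functions. Section 3 constructs the smoothing, and Section 4 uses it to prove Theorem \ref{main}(1). Section 5 proves Theorem \ref{main}(2) and Theorems \ref{bilip} and \ref{global}. The two examples quoted above are in the appendix, Section 6.

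\section{Preliminaries on BMO and the Besov space}

All intervals are bounded and nondegenerate. We write $u_I$ for the mean of $u$ over $I$, $\lambda I$ for the concentric interval of length $\lambda|I|$, and $\|u\|_*=\sup_I|I|^{-1}\int_I|u-u_I|$ for the BMO norm. If $I\subset K$, then
\begin{equation}\label{means}
|v_I-v_K|\le2\|v\|_*\bigl(1+\log_2(|K|/|I|)\bigr).
\end{equation}
By the John--Nirenberg inequality \cite[VI.2]{Ga}, for each $s\ge1$ the mean of $|v-v_I|^s$ over $I$ is at most $C_s\|v\|_*^s$, and the mean of $e^{s|v-v_I|}$ is at most $2$ when $s\|v\|_*$ is small enough.

For $u\in B_p$, put $\omega_u(I)=(|I|^{-1}\int_I|u-u_I|^p)^{1/p}$. The Jensen inequality gives
\begin{equation}\label{omega}
\omega_u(I)^p\le\frac1{|I|^2}\int_I\int_I|u(s)-u(t)|^p\,dsdt\le\int_I\int_I\frac{|u(s)-u(t)|^p}{|s-t|^2}\,dsdt .
\end{equation}
Hence $\|u\|_*\le\sup_I\omega_u(I)\le\|u\|_{B_p}$, and $\omega_u(I)\to0$ uniformly as $|I|\to0$. As observed in \cite[Proposition 2.3]{WM1}, truncation and dominated convergence show that bounded functions are dense in $B_p$.

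\begin{lemma}\label{weight}
Let $u^0\in B_p$ and $m(I)=\int_I|e^{u^0}|$.
\begin{enumerate}
\item For each $s\ge1$ there are $\eps,C>0$ such that $\int_Ie^{s|u-u_I|}\le C|I|$ for all $I$ whenever $\|u-u^0\|_*\le\eps$.
\item For each $\sigma>0$ there is $C$ such that, for $I\subset K$,
$$
C^{-1}\left(\frac{|K|}{|I|}\right)^{1-\sigma}\le\frac{m(K)}{m(I)}\le C\left(\frac{|K|}{|I|}\right)^{1+\sigma}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u^0$ as the sum of a bounded function and a function of arbitrarily small BMO norm. Then (1) follows from the John--Nirenberg inequality. By (1) and the Jensen inequality, $m(I)/|I|$ is comparable to $|\exp u^0_I|$. Applying \eqref{means} to the small summand gives (2).
\end{proof}

We set $w=e^u$ and $\Delta_I=\int_Iw=|I|w_I$, so that $\Delta_I$ is the chord of $\gamma_u$ over $I$. A superscript $0$ marks quantities formed from $u^0$, and $\Log$ is the principal logarithm.

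\begin{lemma}\label{chords}
Let $u^0\in B_p$ satisfy $|\im u^0|\le\pi/4$, and let $u=u^0+v\in B_p$ with $\|v\|_*\le\eps$. If $\eps$ is small enough, then no $\Delta_I$ vanishes, and there is a branch of $\log\Delta_I$, continuous in the endpoints of $I$, such that
\begin{gather}
\int_I|e^{u-v_I}-e^{u^0}|\le C\eps\,m(I),\qquad
|\log\Delta_I-\Log\Delta_I^0-v_I|\le C\eps,\label{pert}\\
\int_I|w|\le2|\Delta_I|,\qquad \int_I|w-w_I|\le C|\Delta_I|\,\omega_u(I).\label{wosc}
\end{gather}
The bound on $\eps$ and the constant $C$ depend only on $u^0$ and $p$.
\end{lemma}

\begin{proof}
The first integrand is at most
$$
|\exp u^0_I|\;e^{|u^0-u^0_I|}\;|v-v_I|\;e^{|v-v_I|}.
$$
The H\"older inequality, Lemma \ref{weight}(1), and the John--Nirenberg inequality give the first estimate. Since $|\Delta_I^0|\ge m(I)/\sqrt2$, the quotient $e^{-v_I}\Delta_I/\Delta_I^0$ is $1+O(\eps)$. Its principal logarithm provides the required branch, and the third estimate follows as well. Finally,
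$$
\int_I|w-w_I|\le2\int_I|w-e^{u_I}|\le2|e^{u_I}|\int_I|u-u_I|e^{|u-u_I|}\le C|I||e^{u_I}|\,\omega_u(I),
$$
and $|I||e^{u_I}|\le\int_I|w|$.
\end{proof}

For $z=x+iy$ with $y\ne0$, let
$$
\xi=x+y,\qquad\eta=x-y,\qquad J=J(z)=[x-|y|,\,x+|y|].
$$
Given $J$, $t\in\R$ and $k\in\mathbb Z$, let $I_k(t)$ be the half-open dyadic interval containing $t$ with $2^{-k-1}|J|<|I_k(t)|\le2^{-k}|J|$.

\begin{lemma}\label{integral}
For $u\in B_p$ and $k\in\mathbb Z$,
$$
\iint_\UU\omega_u(I_k(x\pm y))^p\,\frac{dxdy}{y^2}\le\frac43\,2^{-k}\|u\|_{B_p}^p,\qquad
\iint_\UU\omega_u(3J)^p\,\frac{dxdy}{y^2}\le3\|u\|_{B_p}^p.
$$
The same estimates hold on $\LL$.
\end{lemma}

\begin{proof}
The strip $2^{-n-1}\le y<2^{-n}$ contributes to the first integral exactly $2^{-k}\sum\omega_u(I)^p$, summed over the dyadic intervals of length $2^{-n-k}$. Now use the first inequality in \eqref{omega}, together with $\sum_{I\ni s,t}|I|^{-2}\le\frac43|s-t|^{-2}$ for dyadic $I$.

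For the second integral, the set of $x$ with $s,t\in3J$ has measure at most $6y$ and is empty unless $y\ge|s-t|/6$. The claim follows from \eqref{omega} and $\int_{|s-t|/6}^\infty(6y^3)^{-1}dy=3|s-t|^{-2}$.
\end{proof}

\section{The two-point extension and a holomorphic smoothing}

In this section and the next, fix $0\le\alpha<\pi/2$ and put
$$
r=\frac{\pi/2-\alpha}8,\qquad\beta=\frac\alpha2+2r=\frac\pi4-2r,\qquad S=\{\zeta\ne0:|\arg\zeta|\le\beta\}.
$$
The sector $S$ is closed under addition and under $\zeta\mapsto1/\zeta$. A sum of elements $\zeta_j\in S$ has modulus at least $\max|\zeta_j|$ and at least $\sum|\zeta_j|/\sqrt2$.

\begin{lemma}\label{twopoint}
Let $\gamma$ be locally absolutely continuous, with $\gamma'\ne0$ and $|\arg\gamma'|\le\alpha/2$ almost everywhere. For points $z,z'\in\C$ with coordinates $(\xi,\eta)$ and $(\xi',\eta')$,
$$
|E\gamma(z)-E\gamma(z')|\ge r\bigl(|\gamma(\xi)-\gamma(\xi')|+|\gamma(\eta)-\gamma(\eta')|\bigr).
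$$
\end{lemma}

\begin{proof}
By \eqref{NS}, the difference is a sum of two vectors lying on lines that meet at an angle of at least $\pi/2-\alpha=8r$. Its modulus is at least $\sin8r\ge16r/\pi$ times the length of the longer vector.
\end{proof}

Let $\delta=\delta_0r^2$, where $\delta_0>0$ is a small absolute constant, and fix an integer $\ell\ge1$ with
\begin{equation}\label{ell}
\sum_{j\ge\ell}(1+j)^22^{-j}\le\delta .
\end{equation}
The letter $A$ denotes absolute constants, which may change from line to line. In particular, they do not depend on $\delta_0$, $\ell$, or the curve.

Let $u$ be as in Lemma \ref{chords}, let $\gamma=\gamma_u$, and let $W\ne0$ be a complex number with a chosen logarithm. For a dyadic interval $I$ with parent $\hat I$, define
\begin{gather*}
N_I=\sum_{K\supseteq I}\Bigl(\frac{\Delta_I}{\Delta_K}\Bigr)^\delta,\qquad
H_I=\Bigl(\sum_{K\subset I,\ |K|=2^{-\ell}|I|}\frac1{\Delta_K}\Bigr)^{-1},\\
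\tau_I=\frac{\delta^2}{N_I^2}\Bigl(\frac W{\Delta_I}\Bigr)^\delta\frac W{W+\Delta_I}\cdot\frac W{W+\delta H_I},\\
\psi_I=\Bigl(1+\sum_{K\supseteq I}\tau_K\Bigr)^{-1},\qquad
c_I=\psi_{\hat I}-\psi_I=\psi_{\hat I}\,\psi_I\,\tau_I,
\end{gather*}
where $K$ runs over dyadic intervals. The smoothing of $\gamma$ at the complex scale $W$ is
\begin{equation}\label{Gamma}
\Gamma(t,W)=\gamma(t)+\sum_{I\ \rm dyadic}c_I\,\varphi_I(t),\qquad
\varphi_I(t)=\int_{-\infty}^t(w_I-w)1_I .
\end{equation}
Convergence and the nonvanishing of the denominators are proved below. Adding a constant $c$ to $u$, to all $\log\Delta_I$, and to $\log W$ leaves $c_I$ unchanged and multiplies $\Gamma$ by $e^c$.

On $I$, the function $\gamma+\varphi_I$ parametrizes the chord affinely. Thus $\Gamma$ is an average of inscribed polygons with complex weights $c_I$. The factor $W/(W+\Delta_I)$ keeps $c_I\Delta_I$ near $S$. The factor $N_I^{-2}$ prevents errors from accumulating when many nested intervals have chords of about the same length. The factor involving $H_I$ supplies the decay at large scales needed for $p$-integrability.

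Consider a chain $(I_k)_{k\in\mathbb Z}$ of dyadic intervals in which $I_{k+1}$ is a half of $I_k$. We abbreviate the subscript $I_k$ to $k$ and write $m_k=m(I_k)$. The essential feature of the next lemma is that its constants are absolute.

\begin{lemma}\label{sector}
Let $u=u^0\in B_p$ satisfy $|\im u|\le\alpha/2$, let $W\in S$, and use principal logarithms. Then
\begin{gather}
\Bigl|1+\sum_{j\le k}\tau_j\Bigr|\ge\frac12\Bigl(1+\sum_{j\le k}|\tau_j|\Bigr),\label{s1}\\
\sum_k|c_k\Delta_k|\le A\delta|W|.\label{s2}
\end{gather}
Moreover, if $\sum_k|c_kw_k|<\infty$, then
\begin{equation}\label{s3}
\Bigl|\arg\sum_kc_kw_k\Bigr|\le\beta+A\delta,\qquad\Bigl|\sum_kc_kw_k\Bigr|\ge\frac12\sum_k|c_kw_k|.
\end{equation}
\end{lemma}

\begin{proof}
All implied constants in this proof are absolute. We use the following observation twice. Suppose that a sum consists of main terms with $|\arg|\le\vartheta\le\pi/4$, and of other terms whose total modulus is $O(\delta)$ times that of the main terms. Then the sum has $|\arg|\le\vartheta+O(\delta)$, and its modulus is at least half the total modulus of all the terms.

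We have $\Delta_k,H_k\in S$, $m_k/\sqrt2\le|\Delta_k|\le m_k$, and $|H_k|\le|\Delta_{k+\ell}|$. By Lemma \ref{weight}(2), $m_k$ decreases from $\infty$ to $0$, and
$$
\nu_k=\sum_{j\le k}(m_k/m_j)^\delta
$$
is finite. Every term of $N_k$ has $|\arg|\le2\delta$, so $|\arg N_k|\le2\delta$ and $|N_k|\asymp\nu_k\ge1$. Monotonicity of $m_k$ gives
\begin{equation}\label{nu1}
\nu_k\le\nu_{k-j}+j\le(1+j)\nu_{k-j}\qquad(j\ge0).
\end{equation}
For $R>0$, the indices with $R<m_k\le2R$ are consecutive, and the $j$th of them has $\nu_k\ge j/2$. Hence
\begin{equation}\label{nu2}
\sum_{R<m_k\le2R}\nu_k^{-2}\le7 .
\end{equation}

Put $q_k=|W|/m_k$ and $\Theta_k=W/(W+\delta H_k)$. Then $|\Theta_k|\le1$, and
\begin{equation}\label{tau}
|\tau_k|\le A\delta^2\nu_k^{-2}q_k^\delta\min(1,q_k)\le A\delta^2\nu_k^{-2}q_k .
\end{equation}
By \eqref{nu2}, the terms $\tau_k$ with $q_k<1/\delta$ have total modulus at most $A\delta$. If $q_k\ge1/\delta$, then $|\Delta_k|,|H_k|\le\delta|W|$, and so $|\arg\tau_k|\le A\delta$. Taking these latter terms and $1$ as main terms, we obtain \eqref{s1} and
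$$
|\arg\psi_k|\le A\delta,\qquad|\psi_k|\le2,\qquad |\psi_k|\ge\tfrac12\ \text{ if } q_k<1/\delta .
$$
It follows from \eqref{tau} and \eqref{nu2} that
$$
\sum_k|c_k\Delta_k|\le A\delta^2|W|\sum_k\nu_k^{-2}\min(q_k^\delta,q_k^{\delta-1})\le A\delta|W| .
$$
This is \eqref{s2}.

To prove \eqref{s3}, write
\begin{equation}\label{factor}
c_k\Delta_k=\delta^2\,\psi_{k-1}\psi_k\,N_k^{-2}\Bigl(\frac W{\Delta_k}\Bigr)^\delta\,\Theta_k\,\Bigl(\frac1W+\frac1{\Delta_k}\Bigr)^{-1}.
\end{equation}
The last factor belongs to $S$. Let $n$ be the largest index with $m_n>|W|$. If $k>n-\ell$, then $|H_k|\le m_{k+\ell}\le|W|$, so $|\Theta_k-1|\le\delta$. Therefore
$$
|\arg(c_kw_k)|\le\beta+A\delta\le\pi/4\qquad(k>n-\ell).
$$
These are the main terms. For $k\le n$, formula \eqref{factor} gives
$$
|c_k\Delta_k|\asymp\delta^2\nu_k^{-2}q_k^\delta|\Theta_k||W| .
$$
Using \eqref{nu1}, $q_{n-j}\le q_n$, $|\Theta_n|\ge1-\delta$, and $|I_{n-j}|=2^j|I_n|$, we deduce
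$$
|c_{n-j}w_{n-j}|\le A(1+j)^22^{-j}|c_nw_n|\qquad(j\ge0).
$$
By \eqref{ell}, the terms with $k\le n-\ell$ have total modulus at most $A\delta|c_nw_n|$. The initial observation now proves \eqref{s3}.
\end{proof}

We next pass from the tube to a neighborhood of it. Fix $u^0\in\mathcal T_p(\alpha)$, represented so that $|\im u^0|\le\alpha/2$, and let $u=u^0+v\in B_p$ with $\|v\|_*\le\eps$. From here to the end of Section 4, the constants in $C$, $O(\cdot)$, $\lesssim$ and $\asymp$, and the required smallness of $\eps$, depend only on $\alpha$, $p$ and $u^0$.

For an interval $J$, put
$$
D_J(s)=\{W:|W-\Delta_J|\le s|\Delta_J|\}.
$$
On $D_J(r)$ we use $\log W=\log\Delta_J+\Log(W/\Delta_J)$. Two continuous branches of $\log\Delta_I$ differ by a constant independent of $I$, so the weights $c_I$ do not depend on the branch or on $u^0$. Finally, set
$$
\rho_k=2^{-\delta k/2}\quad(k\ge0),\qquad\rho_k=2^{-|k|}\quad(k<0).
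$$

\begin{lemma}\label{nbhd}
Let $\eps$ be small, $t\in3J$, $W\in D_J(r)$, and $I_k=I_k(t)$. Then the weights $c_k$ are well defined, $\sum_kc_k=1$, and
\begin{gather}
|c_k|\lesssim2^{-\delta|k|/4}\rho_k\min(1,2^k),\qquad|w_k|\lesssim2^{\delta|k|/4}|w_J|,\label{n1}\\
\sum_k|c_k\Delta_k|\le A\delta|\Delta_J|,\label{n2}\\
\Bigl|\sum_kc_kw_k\Bigr|\asymp|w_J|,\qquad\Bigl|\arg\Bigl(e^{-v_J}\sum_kc_kw_k\Bigr)\Bigr|\le\beta+A\delta .\label{n3}
\end{gather}
\end{lemma}

\begin{proof}
By homogeneity we may assume $v_J=0$. Then \eqref{pert} shows that $W\in S$, that its logarithm is the principal one, and that $|W|\asymp m(J)\asymp m_0$.

First consider the quantities formed from $u^0$ and this $W$. Lemma \ref{weight}(2), with $\sigma=\delta/20$, gives
\begin{equation}\label{geom}
2^{(1-\sigma)(k-j)}\lesssim m_j/m_k\lesssim2^{(1+\sigma)(k-j)}\qquad(j\le k),
\end{equation}
as well as $|N_k^0|\asymp1$ and $|H_k^0|\asymp m_k$. With $q_k=|W|/m_k\asymp m_0/m_k$, the definitions and \eqref{s1} yield
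\begin{equation}\label{sizes}
\begin{aligned}
|\tau_k^0|&\asymp q_k^\delta,&|\psi_k^0|&\asymp q_k^{-\delta},&|c_k^0|&\asymp q_k^{-\delta}\lesssim2^{-7\delta k/8}&&(k\ge0),\\
|\tau_k^0|&\asymp q_k^{2+\delta},&|\psi_k^0|&\asymp1,&|c_k^0|&\asymp q_k^{2+\delta}\lesssim2^{-(2+\delta/2)|k|}&&(k\le0).
\end{aligned}
\end{equation}
Also $|w_k^0|\lesssim2^{\sigma|k|}|w_J|$ and $|c_0^0w_0^0|\asymp|w_J|$. Hence $\sum|c_k^0w_k^0|\asymp|w_J|$, and all of Lemma \ref{sector} applies to $u^0$.

To compare $u$ with $u^0$, we use the following rule. If $d_j\ge0$,
$$
\sum|a_j|2^{\delta d_j/4}\lesssim\Bigl|\sum a_j\Bigr|,\qquad\text{and}\qquad|\lambda_j-\lambda|\lesssim\eps(1+d_j),
$$
then, for small $\eps$,
\begin{equation}\label{rule}
\sum a_je^{\lambda_j}=e^{\lambda+O(\eps)}\sum a_j .
\end{equation}
Indeed, $|e^{\lambda_j-\lambda}-1|\lesssim\eps2^{\delta d_j/4}$.

The means $v_k=v_{I_k}$ satisfy $v_0=O(\eps)$ and $|v_k-v_j|\le2\eps|k-j|$. By \eqref{pert}, $\log\Delta_k=\Log\Delta_k^0+v_k+O(\eps)$. Apply \eqref{rule} to $N_k$ with $d_j=k-j$, and to the finite sum $1/H_k$ with all $d_j=0$. We get
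$$
N_k=N_k^0e^{O(\eps)},\qquad H_k=H_k^0e^{v_k+O(\eps)}.
$$
Next apply it to $W+\Delta_k$ and $W+\delta H_k$. If $k\ge0$, assign $d=0$ to $W$ and $d=k$ to the other term, and take $\lambda=0$. If $k<0$, assign $d=|k|$ to $W$ and $d=0$ to the other term, and take $\lambda=v_k$. The hypotheses hold by \eqref{geom}, because the unperturbed terms lie in $S$. Thus $\tau_k=\tau_k^0e^{\lambda_k}$, where
$$
\lambda_k=-\delta v_k+O(\eps)\quad(k\ge0),\qquad\lambda_k=-(2+\delta)v_k+O(\eps)\quad(k<0).
$$
In particular, $\lambda_0=O(\eps)$ and $|\lambda_j-\lambda_k|\lesssim\eps(1+|j-k|)$.

Finally, apply \eqref{rule} to $1+\sum_{j\le k}\tau_j$. With $k^+=\max(k,0)$, take $\lambda=\lambda_{k^+}$, assign $d=k^+$ to the term $1$, and assign $d=k^+-j$ to $\tau_j$. The first hypothesis follows from \eqref{geom} and \eqref{sizes}. We conclude that $\psi_k$, $c_k$ and $w_k$ are well defined and differ from their unperturbed values by factors $e^{O(\eps(1+|k|))}$.

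For small $\eps$, this and \eqref{sizes} prove \eqref{n1}. They also show that $\psi_k\to0$ as $k\to\infty$, while $\psi_k\to1$ as $k\to-\infty$ because $\sum_{j\le0}|\tau_j|<\infty$. Hence $\sum c_k=1$. Summation gives
$$
\sum_k|c_k\Delta_k-c_k^0\Delta_k^0|\lesssim\eps|\Delta_J|,\qquad
\sum_k|c_kw_k-c_k^0w_k^0|\lesssim\eps|w_J| .
$$
After decreasing $\eps$ once more, \eqref{n2} and \eqref{n3} follow from \eqref{s2} and \eqref{s3}.
\end{proof}

\begin{proposition}\label{smooth}
If $\delta_0$ and then $\eps$ are small enough, $\Gamma$ is continuous on $3J\times D_J(r)$, holomorphic in $W$ in the interior of the disk, and uniformly Lipschitz in $t$. At every $t$ that is not a dyadic rational, $\Gamma_t=\sum_kc_kw_k$. Moreover,
\begin{gather}
|\Gamma(t,W)-\gamma(t)|\le\frac{r^2}{100}|\Delta_J|,\label{g1}\\
|\Gamma_t|\asymp|w_J|,\qquad|\arg(e^{-v_J}\Gamma_t)|\le\beta+\frac r2,\label{g2}\\
\frac{|\Gamma(t,W)-\gamma(t)|}{|\Delta_J|}+\frac{|\Gamma_t-w_{I_0(t)}|}{|w_J|}\lesssim\sum_k\rho_k\,\omega_u(I_k(t)).\label{g3}
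\end{gather}
\end{proposition}

\begin{proof}
Each $\varphi_I$ is continuous and vanishes outside $I$. By \eqref{wosc}, $|\varphi_I|\le3|\Delta_I|$ and $|\varphi_I|\lesssim|\Delta_I|\omega_u(I)$. By \eqref{n1},
$$
|c_k\Delta_k|\lesssim\rho_k|\Delta_J|,\qquad|c_kw_k|\lesssim\rho_k|w_J| .
$$
Thus \eqref{Gamma} converges uniformly, and the first term of \eqref{g3} has the stated bound.

The partial sum over the generations $|k|\le n$ is absolutely continuous in $t$, with derivative
$$
\sum_{|k|\le n}c_kw_k+\Bigl(1-\sum_{|k|\le n}c_k\Bigr)w .
$$
This converges in $L^1(3J)$ to $\sum c_kw_k$. The limit is a uniformly convergent series of dyadic step functions, so it is bounded and is continuous off the dyadic rationals. This proves the assertions on regularity. Estimates \eqref{g1} and \eqref{g2} follow from \eqref{n2} and \eqref{n3}, since $\delta=\delta_0r^2$ and $A$ is absolute. We fix $\delta_0$ at this point.

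Summation by parts gives
$$
\Gamma_t-w_0=\sum_{k\ge0}\Bigl(\sum_{j>k}c_j\Bigr)(w_{k+1}-w_k)-\sum_{k<0}\Bigl(\sum_{j\le k}c_j\Bigr)(w_{k+1}-w_k).
$$
The inner sums are $O(2^{-\delta|k|/4}\rho_k)$ by \eqref{n1}, and $|w_{k+1}-w_k|\lesssim|w_k|\omega_u(I_k)$ by \eqref{wosc}. This completes the proof of \eqref{g3}.
\end{proof}

\section{Quasiconformal extension of curves in a tube}

We now choose the scale $W$ as a function of $z$. The choice $W=\Delta_J$ would bring the unsmoothed derivative $w$ back into the dilatation. We take instead the chord of the smoothed curve itself.

By \eqref{g1} and the Cauchy estimate,
\begin{equation}\label{GW}
|\Gamma_W(t,W)|\le r/50\qquad(t\in3J,\ W\in D_J(r/2)).
\end{equation}
For $J=[t_1,t_2]$, the map $W\mapsto\Gamma(t_2,W)-\Gamma(t_1,W)$ is therefore a contraction of $D_J(r/2)$, and by \eqref{g1} its image lies in $D_J(r/4)$. Let $W_J$ be its unique fixed point. Define $F_u=\gamma_u$ on $\R$, and
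\begin{equation}\label{F}
F_u(z)=\frac{1+i}2\,\Gamma(\xi,W_{J(z)})+\frac{1-i}2\,\Gamma(\eta,W_{J(z)})\qquad(z\notin\R).
\end{equation}
This formula depends on $\alpha$, but not on $u^0$ or $p$. Thus $F_u$ is defined for all $u$ in the open neighborhood
$$
U=\bigcup_{u^0\in\mathcal T_p(\alpha)}\{u\in B_p:\|u-u^0\|_*<\eps(u^0)\}
$$
of $\mathcal T_p(\alpha)$. Adding a constant to $u$ multiplies $F_u$ by a constant.

\begin{theorem}\label{exist}
If the numbers $\eps(u^0)$ are small enough, then for every $u\in U$ the map $F_u$ is a quasiconformal homeomorphism of $\C$ extending $\gamma_u$. Its complex dilatation $\mu_u$ belongs to $\mathcal M_p\cap M_0$ on each half-plane, and $u\mapsto\mu_u$ is a holomorphic map $U\to\mathcal M_p(\UU)\times\mathcal M_p(\LL)$.
\end{theorem}

\begin{proof}
We work near a fixed $u^0$ and write $F=F_u$.

\smallskip
{\it Step 1: the derivative.}
If $J'$ is close to $J$, then $W_{J'}\in D_{J'}(r/4)\subset D_J(r/2)$, and the two determinations of its logarithm agree. The contraction property and the Lipschitz continuity of $\Gamma$ in $t$ show that $W=W_{J(z)}$, and hence $F$, is locally Lipschitz off $\R$. Since $\Gamma_W$ is continuous, $\Gamma$ is differentiable as a function of $(t,W)$ whenever $t$ is not a dyadic rational. The chain rule thus applies almost everywhere.

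Put
$$
P=\Gamma_t(\xi,W),\quad Q=\Gamma_t(\eta,W),\quad a=\Gamma_W(\xi,W),\quad b=\Gamma_W(\eta,W),
$$
and let $s=\pm1$ be the sign of $y$. Differentiating $sW=\Gamma(\xi,W)-\Gamma(\eta,W)$ gives $(s-a+b)\,dW=P\,d\xi-Q\,d\eta$. Consequently,
$$
dF=\frac{1+i}2\widetilde P\,d\xi+\frac{1-i}2\widetilde Q\,d\eta,
$$
where
$$
\widetilde P=P\bigl(1+(1-i)\kappa\bigr),\quad\widetilde Q=Q\bigl(1-(1+i)\kappa\bigr),\quad
\kappa=\frac{(1+i)a+(1-i)b}{2(s-a+b)}.
$$
It follows that
\begin{equation}\label{mu}
F_z=\frac{\widetilde P+\widetilde Q}2,\qquad\mu_u=\frac{F_{\bar z}}{F_z}=i\,\frac{\widetilde P-\widetilde Q}{\widetilde P+\widetilde Q}.
\end{equation}
By \eqref{GW}, $\sqrt2|\kappa|\le r/20$. Hence \eqref{g2} implies
$$
|\widetilde P|\asymp|\widetilde Q|\asymp|w_J|,\qquad|\arg(\widetilde P/\widetilde Q)|\le\frac\pi2-2r .
$$
So $\widetilde P/\widetilde Q$ stays in a fixed compact subset of the right half-plane, and $\|\mu_u\|_\infty<1$.

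\smallskip
{\it Step 2: $F$ is a quasiconformal homeomorphism.}
By \eqref{g1},
\begin{equation}\label{close}
|F(z)-E\gamma(z)|\le\frac{r^2}{50}|\Delta_{J(z)}|,
\end{equation}
so $F$ is continuous on $\C$. For $|z|\le R$, the bound $|DF(z)|\lesssim|w_J|$ shows that $|DF|$ is dominated by the Hardy--Littlewood maximal function of $w1_{[-2R,2R]}$ at $x$. As $w\in L^2_{\rm loc}(\R)$ by Lemma \ref{weight}(1), we obtain $F\in W^{1,2}_{\rm loc}(\C)$. The Stoilow factorization theorem \cite[Theorem 5.5.1]{AIM} now gives $F=h\circ f$, where $f$ is a quasiconformal homeomorphism of $\C$ and $h$ is entire.

Let $|z|=R$, $K=[-2R,2R]$, and $L(z)=|\gamma^0(\xi)|+|\gamma^0(\eta)|$. Since $R\le\max(|\xi|,|\eta|)\le2R$, Lemma \ref{weight}(2) gives $L(z)\asymp m(K)$. By \eqref{pert}, $|e^{-v_K}\gamma-\gamma^0|\lesssim\eps\,m(K)$ on $K$. Together with \eqref{close} and Lemma \ref{twopoint}, this yields, for small $\eps$,
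$$
|e^{-v_K}F(z)-E\gamma^0(z)|\le\frac r2L(z),\qquad|E\gamma^0(z)|\ge rL(z).
$$
Thus $F$ and $E\gamma^0$ have the same winding number about $0$ on $|z|=R$. This number is $1$, because Lemma \ref{twopoint} applies to every convex combination of $\gamma^0$ and the identity. Moreover, $|F(z)|\gtrsim|e^{v_K}|m(K)$, which tends to $\infty$ with $R$ by \eqref{means} and Lemma \ref{weight}(2). Hence $h$ is a polynomial of degree one.

\smallskip
{\it Step 3: integrability.}
Formula \eqref{mu} gives $|\mu_u|\lesssim|P-Q|/|w_J|+|a|+|b|$. The intervals $I_0(\xi)$ and $I_0(\eta)$ lie in $3J$ and have comparable length, so \eqref{wosc} gives
$$
|w_{I_0(\xi)}-w_{I_0(\eta)}|\lesssim|w_{3J}|\,\omega_u(3J)\asymp|w_J|\,\omega_u(3J).
$$
We estimate $P$ and $Q$ by the second term of \eqref{g3}, and $a$ and $b$ by its first term and the Cauchy estimate. The result is
\begin{equation}\label{pointwise}
|\mu_u(z)|\lesssim\omega_u(3J)+\sum_{k\in\mathbb Z}\rho_k\bigl(\omega_u(I_k(\xi))+\omega_u(I_k(\eta))\bigr).
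\end{equation}
By Lemma \ref{integral} and the Minkowski inequality, on either half-plane,
\begin{equation}\label{norm}
\|\mu_u\|_p\lesssim\Bigl(1+\sum_k\rho_k2^{-k/p}\Bigr)\|u\|_{B_p}\lesssim\|u\|_{B_p},
\end{equation}
where the series converges because $p>1$. Since $\omega_u(I)$ is bounded and tends to $0$ uniformly with $|I|$, estimate \eqref{pointwise} also shows that $\mu_u\in M_0$.

\smallskip
{\it Step 4: holomorphy.}
Let $u+\lambda g$, $|\lambda|\le\lambda_*$, be a disk in the neighborhood of $u^0$. Fix $z\notin\R$ such that $\xi$ and $\eta$ are not dyadic rationals, and write $W=\zeta\Delta_J$. The chords and their logarithms are holomorphic in $\lambda$. The series of Section 3 converge uniformly by the estimates in the proof of Lemma \ref{nbhd}. So $\Gamma$ and $\Gamma_t$ at $\xi$ and $\eta$ are holomorphic in $(\lambda,\zeta)$ for $|\zeta-1|<r$. The quotient $W_J/\Delta_J$ is a uniform limit of iterates starting from $\zeta=1$, and is holomorphic in $\lambda$. Hence so is the expression \eqref{mu} for $\mu_{u+\lambda g}(z)$.

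By Step 1 and \eqref{norm}, these functions of $z$ are bounded in $\mathcal L_p$. The Cauchy integral formula and the Minkowski inequality show that the $n$th Taylor coefficient in $\lambda$ has $\mathcal L_p$-norm at most a constant times $\lambda_*^{-n}$. The Taylor series therefore converges in $\mathcal L_p$ for $|\lambda|<\lambda_*$. As in \cite{ST,WM1}, we conclude by the fact that a locally bounded map which is holomorphic on complex lines is holomorphic \cite[Theorem 14.9]{Ch}.
\end{proof}

\begin{remark}
For real $u$ we have $W_J>0$ and $F_u(\bar z)=\overline{F_u(z)}$, so the section is symmetric on $B_p^\R$, like the one in \cite{WM1}. For every $u\in U$, both singular values of $DF_u$ are comparable to $|\Delta_J|/|y|$, and quasisymmetry gives $\operatorname{dist}(F_u(z),\gamma_u(\R))\asymp|\Delta_J|$. By the Koebe theorem, $F_u$ is thus bi-Lipschitz from each half-plane onto its image in the hyperbolic metrics. For the heat kernel extension with complex $u$, this property was left as a problem in \cite[Section 4]{WM1}.
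\end{remark}

\section{Sharpness of the angle}

For $\mu\in M(\C)$, let $f^\mu$ be the quasiconformal homeomorphism of $\C$ with dilatation $\mu$ that fixes $0$ and $1$. We recall the following facts from \cite{AB} and \cite[Chapter V]{Ah}. The map $\mu\mapsto f^\mu(z)$ is holomorphic. Its derivative $\dot f[\nu]$ at $0$ in the direction $\nu\in L^\infty(\C)$ is the unique continuous function that satisfies $\bar\partial\dot f[\nu]=\nu$, vanishes at $0$ and $1$, and is $o(|z|^2)$ at infinity. On each compact set, $|\dot f[\nu]|\le C\|\nu\|_\infty$.

For $a\in\UU$, let $g_a(t)=1/(t-a)$.

\begin{lemma}\label{trace}
Let $a\mapsto\nu_a$ be a holomorphic map $\UU\to L^\infty(\C)$ such that
\begin{equation}\label{variation}
\dot f[\nu_a](x)=\int_0^xg_a-x\int_0^1g_a\qquad(x\in\R).
\end{equation}
If $\|\nu_a\|_\infty\le\theta/(2\im a)$ for all $a\in\UU$, then $\theta\ge1$.
\end{lemma}

\begin{proof}
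Put $V_a(z)=\dot f[\nu_a](z)+z\int_0^1g_a+\Log(-a)$. This function is continuous in $(a,z)$ and holomorphic in $a$. It satisfies $\bar\partial V_a=\nu_a$, and $V_a(x)=\Log(x-a)$ on $\R$. We study its diagonal values $\Phi(z)=V_z(z)$ on $\UU$.

The characterization of $\dot f$, applied to $\zeta\mapsto V_a(x+y\zeta)$, gives
$$
V_a(x+iy)=V_a(x)+i\bigl(V_a(x+y)-V_a(x)\bigr)+y\,\dot f[\nu_a(x+y\,\cdot)](i).
$$
For $a=x+iy$ the last term is bounded, while $V_a(x)=\Log(-iy)$ and $V_a(x+y)=\Log((1-i)y)$. Therefore
\begin{equation}\label{log}
\Phi(x+iy)=\log y+O(1)\quad\text{on }\UU .
\end{equation}

Let $\chi_\eps\ge0$ be a standard mollifier on $\C$, and put $\Phi_\eps(z)=(V_a*\chi_\eps)(z)|_{a=z}$. These functions are smooth and converge to $\Phi$ locally uniformly. Since the dependence on $a$ is holomorphic,
$$
|\bar\partial\Phi_\eps(z)|=|(\nu_z*\chi_\eps)(z)|\le\frac\theta{2y}.
$$
Apply the Stokes formula on $Q=[0,R]\times[1,R]$ and let $\eps\to0$. We obtain $|\int_{\partial Q}\Phi\,dz|\le\theta R\log R$. On the other hand, \eqref{log} gives $\int_{\partial Q}\Phi\,dz=-R\log R+O(R)$. Letting $R\to\infty$ proves the lemma.
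\end{proof}

\begin{theorem}\label{sharp}
Suppose that $\Lambda:\Omega_p(\alpha)\to M(\C)$ is holomorphic, and that each $\Lambda(u)$ is the dilatation of a quasiconformal extension of $\gamma_u$. Then $\alpha\le\pi/2$.
\end{theorem}

\begin{proof}
The map $G=f^{\Lambda(0)}$ is the identity on $\R$. The dilatation of $f^{\Lambda(u)}\circ G^{-1}$ is
\begin{equation}\label{normalize}
\left(\frac{\Lambda(u)-\Lambda(0)}{1-\overline{\Lambda(0)}\Lambda(u)}\cdot\frac{G_z}{\overline{G_z}}\right)\circ G^{-1},
\end{equation}
which is again holomorphic in $u$. We may therefore assume $\Lambda(0)=0$.

The function
$$
b_a(t)=\frac{t-\bar a}{t-a}=1+2i(\im a)\,g_a(t)
$$
has modulus one on $\R$. By M\"obius invariance, $\|b_a\|_{B_p}^p$ is the double integral of $|\zeta-\zeta'|^{p-2}$ over the unit circle, which is finite. Thus $b_a,g_a\in X_p$, and the expansion $g_{a+h}=\sum_{n\ge0}h^ng_a^{n+1}$ shows that $a\mapsto g_a$ is holomorphic. Put $\nu_a=d_0\Lambda(g_a)$. Differentiating
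$$
f^{\Lambda(\lambda g_a)}(x)=\gamma_{\lambda g_a}(x)/\gamma_{\lambda g_a}(1)
$$
at $\lambda=0$ gives \eqref{variation}.

Now
$$
u_\lambda=\frac\alpha\pi\Log\frac{1+\lambda b_a}{1-\lambda b_a}\qquad(|\lambda|<1)
$$
is a holomorphic disk in $X_p$, since $\|b_a^n\|_{B_p}\le n\|b_a\|_{B_p}$. It lies in $\Omega_p(\alpha)$, because $\|\im u_\lambda\|_\infty<\alpha/2$. Its derivative at $0$ is $(2\alpha/\pi)b_a$, which equals $(4i\alpha/\pi)(\im a)g_a$ modulo constants. The Schwarz lemma for $\lambda\mapsto\Lambda(u_\lambda)$ gives
$$
\|\nu_a\|_\infty\le\frac\pi{2\alpha}\cdot\frac1{2\im a}.
$$
By Lemma \ref{trace}, $\pi/(2\alpha)\ge1$.
\end{proof}

The inclusion $X_p/\C\to B_p$ is bounded and sends $\Omega_p(\alpha)$ into $\mathcal T_p(\alpha)$. Hence Theorem \ref{main}(2) follows.

\begin{proof}[Proof of Theorem \ref{bilip}]
Necessity is Theorem \ref{sharp}. Conversely, let $u\in\Omega_p(\pi/2)$. After a rotation, Lemma \ref{twopoint} applies to $\gamma_u$. Since $u$ is bounded, $E\gamma_u$ is bi-Lipschitz, and hence is a homeomorphism onto $\C$. As in \eqref{mu}, its dilatation is
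$$
i\tanh\frac{u(x+y)-u(x-y)}2,
$$
which has supremum norm less than one. The linear map $u\mapsto u(x+y)-u(x-y)$ is bounded from $X_p/\C$ to $\mathcal L_p$, by the change of variables $(x,y)\mapsto(\xi,\eta)$. The function $\tanh(\zeta/2)$ is holomorphic for $|\im\zeta|<\pi$ and vanishes at $0$. So the dilatation is a holomorphic function of $u$ with values in $\mathcal L_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Suppose that a holomorphic section exists. Composing it with the projection, we obtain a holomorphic map $\Sigma:\mathcal M_p(\UU)\to M(\UU)$ which is constant on each Teichm\"uller class and preserves that class. Extend all coefficients by zero to $\LL$. Then $f^{\Sigma(\mu)}=f^\mu$ on $\R$. Using \eqref{normalize}, we may assume $\Sigma(0)=0$.

Let $\Pi=d_0\Sigma$. Then $\dot f[\Pi\nu]=\dot f[\nu]$ on $\R$, and the Schwarz lemma gives $\|\Pi\nu\|_\infty\le\|\nu\|_\infty$. Also $\Pi(\bar\partial\chi)=0$ for $\chi\in C_c^\infty(\UU)$, because $z+\lambda\chi(z)$ represents the trivial class for small $\lambda$.

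Consider the function equal to $\Log(z-a)$ on $\LL\cup\R$ and to $\Log(\bar z-a)+(z-\bar z)/(\bar z-a)$ on $\UU$. It is continuous, has logarithmic growth, and its $\bar\partial$-derivative is
$$
\sigma_a(z)=-\frac{2iy}{(\bar z-a)^2}\,1_\UU(z).
$$
The map $a\mapsto\sigma_a$ is holomorphic into $\mathcal L_p(\UU)$ for $p>1$. Hence $\nu_a=\Pi\sigma_a$ is holomorphic in $a$ and satisfies \eqref{variation}.

The modulus of $\sigma_i$ attains its maximum $1/2$ only at $i$, and tends to $0$ at $\R\cup\{\infty\}$. Choose $\chi\in C_c^\infty(\UU)$ with $\bar\partial\chi=\sigma_i$ near $i$. For small $\eps>0$,
$$
\theta=2\|\sigma_i-\eps\bar\partial\chi\|_\infty<1 .
$$
Since $\sigma_a(z)=(\im a)^{-1}\sigma_i((z-\re a)/\im a)$, translating and dilating $\chi$ gives $\|\nu_a\|_\infty\le\theta/(2\im a)$ for all $a$. This contradicts Lemma \ref{trace}.
\end{proof}

\section{Appendix: Two examples concerning tubes}

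With $\phi(s)=\pi^{-1/2}e^{-s^2}$, the heat kernel extension used in \cite{WM1} can be written as
$$
G_u(x+iy)=\int_\R\gamma_u(x+ys)(1+2is)\phi(s)\,ds .
$$

\begin{proposition}\label{heat}
For every $\alpha>0$ there is $u\in\mathcal T_p(\alpha)$ such that the Jacobian of $G_u$ is negative at $i$.
\end{proposition}

\begin{proof}
We may assume $\alpha<\pi/2$. Choose $h>0$ so small that $\zeta=e^{-i\alpha}(1+2ih)$ has negative imaginary part. Let $\chi_\eps\ge0$ be a standard mollifier on $\R$, and define $u$ by
$$
e^{u(s)}=\eps+\frac{\chi_\eps(s)+e^{-i\alpha}\chi_\eps(s-h)}{\phi(s)},\qquad-\alpha\le\im u\le0 .
$$
Then $u$ is smooth and equals $\log\eps$ outside a compact set, so $u\in\mathcal T_p(\alpha)$. As $\eps\to0$, we have $\partial_xG_u(i)\to1+\zeta$ and $\partial_yG_u(i)\to h\zeta$. The Jacobian $\im(\overline{\partial_xG_u}\,\partial_yG_u)$ at $i$ thus tends to $h\im\zeta<0$.
\end{proof}

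\begin{proposition}\label{gauge}
If $\theta\in B_p^\R$ and $\pi<\osc\theta\le\infty$, then $\gamma_{g+i\theta}$ is not injective for some real $g\in C_c^\infty(\R)$. In particular, such curves occur with $\|\theta\|_{B_p}$ arbitrarily small.
\end{proposition}

\begin{proof}
Choose a compact interval $I$ on which $\theta$ has oscillation greater than $\pi$. The numbers $\int_Ie^{g+i\theta}$ form a convex cone, and it suffices to show that this cone contains $0$. If it does not, it lies in a closed half-plane bounded by a line through $0$. Then $\cos(\theta-c)\ge0$ almost everywhere on $I$ for some $c\in\R$.

Thus $\theta|_I$ omits an interval of values and takes values on both sides of it on sets of positive measure. A truncation $\tilde\theta\in B_p$ of $\theta$ takes exactly two values on $I$. Sliding a short interval between density points of the two level sets, we find arbitrarily short intervals $K$ in which each level set has half the measure. This contradicts $\omega_{\tilde\theta}(K)\to0$.

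For the last assertion, take small multiples of an unbounded function in $B_p^\R$, such as $\max(0,\log\log(1/|t|))$ for $|t|<1$, extended by zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ah} L. V. Ahlfors, {\it Lectures on Quasiconformal Mappings}, Van Nostrand, 1966.

\bibitem{AB} L. V. Ahlfors and L. Bers, Riemann's mapping theorem for variable metrics, Ann. of Math. 72 (1960), 385--404.

\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, {\it Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton University Press, 2009.

\bibitem{BGMO} J. A. Barrionuevo, F. Gon\c{c}alves, J. V. Medeiros and L. Oliveira, On the uniqueness of the Norton--Sullivan quasiconformal extension, arXiv:2409.19805.

\bibitem{Ch} S. B. Chae, {\it Holomorphy and Calculus in Normed Spaces}, Marcel Dekker, 1985.

\bibitem{Cu} G. Cui, Integrably asymptotic affine homeomorphisms of the circle and Teichm\"uller spaces, Sci. China Ser. A 43 (2000), 267--279.

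\bibitem{Ea} C. J. Earle, On holomorphic cross-sections in Teichm\"uller spaces, Duke Math. J. 36 (1969), 409--415.

\bibitem{FH} J. Fan and J. Hu, Holomorphic contractibility and other properties of the Weil--Petersson and VMOA Teichm\"uller spaces, Ann. Acad. Sci. Fenn. Math. 41 (2016), 587--600.

\bibitem{FKP} R. A. Fefferman, C. E. Kenig and J. Pipher, The theory of weights and the Dirichlet problem for elliptic equations, Ann. of Math. 134 (1991), 65--124.

\bibitem{Ga} J. B. Garnett, {\it Bounded Analytic Functions}, Academic Press, 1981.

\bibitem{Ma} K. Matsuzaki, Integrable Teichm\"uller spaces for analysis on Weil--Petersson curves, arXiv:2508.20341.

\bibitem{NS} A. Norton and D. Sullivan, Wandering domains and invariant conformal structures for mappings of the 2-torus, Ann. Acad. Sci. Fenn. Math. 21 (1996), 51--68.

\bibitem{Se} S. Semmes, Quasiconformal mappings and chord-arc curves, Trans. Amer. Math. Soc. 306 (1988), 233--263.

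\bibitem{Sh} Y. Shen, Weil--Petersson Teichm\"uller space, Amer. J. Math. 140 (2018), 1041--1074.

\bibitem{ST} Y. Shen and S. Tang, Weil--Petersson Teichm\"uller space II: smoothness of flow curves of $H^{3/2}$-vector fields, Adv. Math. 359 (2020), 106891.

\bibitem{TT} L. Takhtajan and L.-P. Teo, Weil--Petersson metric on the universal Teichm\"uller space, Mem. Amer. Math. Soc. 183 (2006), no. 861.

\bibitem{WM1} H. Wei and K. Matsuzaki, The $p$-Weil--Petersson Teichm\"uller space and the quasiconformal extension of curves, arXiv:2111.13896.

\bibitem{WM2} H. Wei and K. Matsuzaki, Parametrization of the $p$-Weil--Petersson curves: holomorphic dependence, arXiv:2111.14011.

\bibitem{WM3} H. Wei and K. Matsuzaki, The VMO-Teichm\"uller space and the variant of Beurling--Ahlfors extension by heat kernel, arXiv:2112.08962.

\bibitem{WM4} H. Wei and K. Matsuzaki, The $p$-integrable Teichm\"uller space for $p\geqslant1$, arXiv:2210.04720.

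\end{thebibliography}

\end{document}
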